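\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Bochner theorem for second order equations\\ with degree dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochner's problem is solved for irreducible second order equations whose coefficients are
rational in the variable $x$ and in the degree $n$. The non-apparent singular points are
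assumed to be fixed, and the Wronskian to depend on $n$ only through a rational factor and
powers $(x-t)^{\kappa n}$, $\kappa\in\Q$. No orthogonality, eigenvalue form or recurrence is
assumed. If such an equation has a polynomial solution of degree $n$ for every large $n$, it
is a Darboux transform of a member of one of four families: the Laguerre and Jacobi
polynomials of a fractional linear argument, and the Hermite and Gegenbauer polynomials of the
argument $\ell/\sqrt q$, with $\ell$ linear and $q$ quadratic. The two assumptions hold if and
only if the equation has a contiguity relation in $n$. For Fuchsian equations the
classification is extended to coefficients which are only meromorphic at $n=\infty$. The proof
shows that the polynomial solutions force a Rodrigues formula.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We classify the second order equations with polynomial solutions of all large degrees, allowing
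the degree to enter every coefficient. Let $K\eqdef\C(s)$ and
\begin{equation}
L=L(s)=\partial_x^2+a(x,s)\,\partial_x+b(x,s),\qquad a,b\in K(x).
\label{L}
\end{equation}
Two assumptions are in force throughout. The first is that $L$ is {\em irreducible}, that is,
it has no first order factor over $\bar K(x)$. The second is
\begin{itemize}
\item[(P)] for some integer $c$ and every large integer $n$, the equation $L(n)\psi=0$ has a
polynomial solution $P_n\neq0$ of degree at most $n+c$.
\end{itemize}
At a point $t\in\bar K$ we use the coordinate $z=x-t$. At $t=\infty$ we use $z=1/x$ and multiply
the solutions by $z^s$. The point is a {\em true\/} singular point unless there are two
independent solutions in $\bar K((z))$. The other singular points are {\em apparent}. Two
operators are {\em Darboux equivalent\/} if some $A+B\partial_x$, $A,B\in\bar K(x)$, maps the
solutions of one bijectively onto those of the other. This means that their differential
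modules are isomorphic. For irreducible operators over $K(x)$ one can take $A,B\in K(x)$.

The answer is expressed through four families of polynomials:
\begin{alignat}{2}
\text{L:}\quad &C_n=[\eta^n]\,(1+\ell_1\eta)^\alpha e^{\ell_2\eta},&\qquad\quad
\text{H:}\quad &C_n=[\eta^n]\,e^{\ell\eta+q\eta^2},
\label{LH}\\
\text{J:}\quad &C_n=[\eta^n]\,(1+\ell_1\eta)^\alpha(1+\ell_2\eta)^\beta,&
\text{G:}\quad &C_n=[\eta^n]\,(1+\ell\eta+q\eta^2)^\alpha.
\label{JG}
\end{alignat}
Here $[\eta^n]$ is the coefficient of $\eta^n$, the polynomials $\ell(x),\ell_1(x),\ell_2(x)$
have degree at most one, $q(x)$ has degree at most two, and $\ell_2/\ell_1$, $q/\ell^2$ are not
constant. These are Laguerre, Hermite, Jacobi and Gegenbauer polynomials after a change of
variable. Their differential equations, with $n$ replaced by $s$, will be called the {\em model
equations}. They are written out in \S\ref{sec:models}.

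\begin{theorem}\label{main}
For an irreducible operator \eqref{L} with the property {\rm(P)}, the following are equivalent.
\begin{itemize}
\item[\rm(i)] The true singular points do not depend on $s$, and the Wronskian is
\begin{equation}
Q(x,s)\,W_0(x)\prod_i(x-t_i)^{\kappa_is},\qquad
Q\in K(x),\quad W_0'/W_0\in\C(x),\quad t_i\in\C,\quad \kappa_i\in\Q.
\label{wron}
\end{equation}
\item[\rm(ii)] $L$ is Darboux equivalent to a model equation {\rm L, H, J} or {\rm G}, in which
$\ell,\ell_1,\ell_2,q$ do not depend on $s$ and $\alpha,\beta\in\Q s+\C$.
\item[\rm(iii)] $L(s+N)$ is Darboux equivalent to $L(s)$ for some integer $N\ge1$.
\end{itemize}
\end{theorem}

Condition (i) does not restrict the number of singular points or their irregularity, and the
apparent ones may move with $s$. Condition (iii) holds whenever the $P_n$ satisfy any linear
recurrence with coefficients rational in $x$ and $n$. Thus the theorem lists all the sequences
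of this kind which are bispectral in this wide sense, and it shows that bispectrality follows
from the elementary condition (i). For Fuchsian equations both the rationality in $s$ and
condition (i) can be relaxed.

\begin{theorem}\label{analytic}
Let $K$ be instead the field of germs of meromorphic functions at $s=\infty$. Let \eqref{L} be
irreducible and Fuchsian, with the property {\rm(P)}. Suppose that, as $s\to\infty$, we have
$a=O(s)$ for generic $x$, and that the true singular points have distinct limits in $\PP$. Then
$L$ is Darboux equivalent to a model equation {\rm J} or {\rm G}, with $\alpha,\beta$ and the
coefficients of $\ell,\ell_1,\ell_2,q$ in $\bar K$.
\end{theorem}

The mechanism can be seen from the series solution $\psi=\sum_kc_k(s)x^{s-k}$ at a true singular
point placed at infinity. The recursion for $c_k$ produces a known denominator. Property (P)
makes $c_k$ vanish at almost all of $s=0,1,\ldots,k-1$. We remove both factors. In the setting of
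Theorem \ref{main} the new coefficients are polynomials in $s$, up to a common denominator, and
their behaviour at $s=\infty$ leaves only one possibility for the new series:
\begin{equation}
G(z,s)=g(z,s)\,f(z)^s,\qquad g\ \text{rational in}\ s.
\label{idea}
\end{equation}
For the Legendre equation $G=(1-z^2)^s$, so that \eqref{idea} is a Rodrigues formula. The
passage from $\psi$ to $G$ is a Laplace or an Euler transformation. It follows that $G$ solves a
first order equation on an algebraic curve, and the Riemann--Hurwitz formula reduces the
possibilities to \eqref{LH} and \eqref{JG}.

We now recall the earlier work. Bochner \cite{bochner} treated eigenvalue equations
$TP_n=\lambda_nP_n$ with solutions of every degree. Allowing finitely many missing degrees leads
to the exceptional polynomials \cite{gkm,quesne,os}. Sasaki, Tsujimoto and Zhedanov \cite{stz}
obtained four infinite sets of them by Darboux--Crum transformations. They conjectured that
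orthogonal polynomials solving a second order Sturm--Liouville equation always obey a recurrence
relation. This expectation, that the differential equation forces a recurrence, is the starting
point of the present work. Recurrences for multi-step transforms were found in
\cite{odake,mt,duran}. Garc\'{\i}a-Ferrero, G\'omez-Ullate and Milson \cite{ggm} then proved,
building on \cite{dg,oblomkov}, that every exceptional operator is a Darboux transform of one of
Bochner's. For eigenvalue equations of higher order, with a recurrence assumed, the
classification was recently completed by Castillo and Shapiro \cite{cs} and Castillo
\cite{castillo}.

In all of these results the degree enters only through an eigenvalue. Many familiar second order
equations are not of that form. Examples are the equations of the semi-classical polynomials
\cite{shohat}, of the Jacobi polynomials with added masses \cite{koornwinder}, of the Laurent
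biorthogonal polynomials of \cite{hvr}, and of the polynomial factors in the Rosen--Morse and
Eckart eigenfunctions \cite{cks}. The related classifications known to us assume orthogonality,
together with a prescribed form of the equation \cite{borrego} or of the polynomials \cite{bgs}.
The transformations used below are classical, and the count in \S\ref{sec:euler} is modelled on
the rank formula for Katz's middle convolution \cite{katz}.

Section \ref{sec:rod} proves the Rodrigues formula. Equations with an irregular singular point
are classified in section \ref{sec:LH}, and Fuchsian equations in section \ref{sec:JG}. Together
they give (i)$\Rightarrow$(ii) and Theorem \ref{analytic}. Section \ref{sec:bisp} completes
Theorem \ref{main}, derives the recurrence relations, and recovers the irreducible case of the
theorem of \cite{ggm}. The hypotheses are discussed in the last section.

\section{Rodrigues formula}
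\label{sec:rod}

From here to the end of \S\ref{sec:JGlist} we take $K=\C(s)$ and assume (i).

\subsection{Model equations}
\label{sec:models}

In the cases L and J we have $C_n=\ell_1^nu(\ell_2/\ell_1)$, and in the cases H and G we have
$C_n=q^{n/2}u(\ell/\sqrt q)$. With $s=n$ the function $u(w)$ satisfies
\begin{align*}
\text{L:}\quad &wu''+(\alpha-s+1+w)u'-su=0,\\
\text{H:}\quad &2u''+wu'-su=0,\\
\text{J:}\quad &w(1-w)u''+\bigl(\alpha-s+1+(s+\beta-1)w\bigr)u'-s\beta u=0,\\
\text{G:}\quad &(4-w^2)u''+(2\alpha-1)wu'+s(s-2\alpha)u=0.
\end{align*}
The model equations are the resulting equations in $x$. Their coefficients are rational in $x$,
since H and G are invariant under $w\to-w$. Up to rational factors their Wronskians are
\begin{equation}
\begin{aligned}
\text{L:}\quad&\ell_1^{s+\alpha}\ell_2^{s-\alpha}e^{-\ell_2/\ell_1},&\qquad
\text{H:}\quad&q^{s-1/2}e^{-\ell^2/4q},\\
\text{J:}\quad&\ell_1^{s-\beta}\ell_2^{s-\alpha}(\ell_1-\ell_2)^{\alpha+\beta},&
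\text{G:}\quad&q^{s-\alpha}(\ell^2-4q)^{\alpha-1/2}.
\end{aligned}
\label{modelW}
\end{equation}
The classical contiguous relations map solutions to solutions with the following changes of
parameters.
\begin{center}
\begin{tabular}{c|cccc}
&L&H&J&G\\ \hline
$\partial_w$&$(s-1,\alpha)$&$s-1$&$(s-1,\alpha,\beta-1)$&$(s-1,\alpha-1)$\\
$s-w\partial_w$&$(s-1,\alpha-1)$&&$(s-1,\alpha-1,\beta)$&$(s-2,\alpha-1)$\\
$\beta-w\partial_w$&&&$(s,\alpha,\beta-1)$&
\end{tabular}
\end{center}
In the variable $x$ these are first order operators with rational coefficients. A non-zero
homomorphism between modules of rank two, one of which is irreducible, is an isomorphism.
Therefore {\em independent integer shifts of $s,\alpha,\beta$ preserve the Darboux class of an
irreducible model equation}.

Consequently, in proving (ii) we are free to shift $s$ by an integer. We may also multiply the
solutions by an element of $K[x]$, and apply the M\"obius transformations
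$\psi(x)\to\ell_1^s\psi(\ell_2/\ell_1)$. These operations preserve (P), (i) and (ii).

\subsection{Good singular points}

After a shift of $s$ we have $c=0$ in (P). Let $t$ be a true singular point, $z$ its coordinate,
and $D\eqdef z\partial_z$. Let $o(n)\in[0,n]$ be the order of $P_n$ at $t$, which is
$n-\deg P_n$ for $t=\infty$. We call $t$ {\em good\/} if there is an integer $e$ such that
$o(n)\ge e$ for all large $n$, and such that the local solutions divided by $z^e$ satisfy
\begin{equation}
z^rD^2\varphi=A_1D\varphi+zA_0\varphi,\qquad r\ge0,\quad A_0,A_1\in K(z)\cap K[[z]],
\label{local}
\end{equation}
with $\theta-\ep k\neq0$ in $K$ for all $k\ge1$. Here and below
\begin{equation*}
\theta\eqdef A_1|_{z=0},\qquad \ep\eqdef1\ \text{ if }r=0,\qquad \ep\eqdef0\ \text{ if }r\ge1.
\end{equation*}

\begin{lemma}\label{good}
Every irregular singular point is good. A regular true singular point is either good, or both of
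its exponents lie in $s/2+\Q$.
\end{lemma}

\begin{proof}
For large $n$ the number $o(n)$ is a root of the indicial polynomial. This polynomial therefore
has degree one at an irregular point, and it has degree two at a regular point. Its roots are
convergent Puiseux series at $s=\infty$. Call a root $e(s)$ frequent if $e(n)=o(n)$ on a set of
positive upper density. Such a root is $O(s)$, so $e''\to0$. The set contains infinitely many
triples of bounded diameter. On them the second divided difference of $e$ is rational, has a
bounded denominator and tends to zero, so it eventually vanishes. By Rolle's theorem the real
and imaginary parts of $e''$ have arbitrarily large zeros. Hence $e''=0$, and
$e(s)\in\kappa s+\Q$ with $\kappa\in\Q\cap[0,1]$.

Suppose $\kappa=1$. For infinitely many $n$ there is then a solution equal to $z^{e(n)}$ times a
polynomial of bounded degree. This is a linear condition, so it holds over $K$, and $L$ is
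reducible. Thus $\kappa<1$. If $0<\kappa<1$, then $e(n)$ is an integer on a set of density at most
$1/2$, with equality only for $\kappa=1/2$. So either there are two frequent roots with
$\kappa=1/2$, or there is a constant frequent root $e\in\Z$.

In the second case division by $z^e$ gives \eqref{local}, and an irregular point is good. A
regular point can fail to be good in two ways: $o(n)<e$ infinitely often, or $\theta$ is a
positive integer. In either event the two roots are distinct integer constants, and the smaller
one equals $o(n)$ infinitely often. The coefficient of the logarithm in the Frobenius solution
then vanishes at infinitely many $n$, hence identically, and $t$ is not a true singular point.
\end{proof}

Fix a good point. Move it to infinity and shift $s$ so that $e=0$. Multiply the solutions by a
polynomial which makes all of them holomorphic at the apparent singular points, and shift $s$
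by its degree. Now $\deg P_n\le n$, and $L$ has the formal solution
\begin{equation}
\psi=x^s\varphi(1/x),\qquad \varphi(z)=\sum_{k\ge0}c_k(s)z^k,\qquad c_0=1,
\end{equation}
where $\varphi$ satisfies \eqref{local}. By \eqref{wron}, $\theta\in\Q s+\C$ if $r=0$, and
$\theta$ is a non-zero constant if $r\ge1$.

\subsection{Dependence on the degree}

\begin{lemma}\label{growth}
The functions $a,b$ have no pole along a line $s=s_0\in\C$. For generic $x$ we have $a=O(s)$ and
$b=O(s^2)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The statements about $a$ follow from \eqref{wron}. For $b$ we use
\begin{equation}
b(x,n)=-P_n''/P_n-a(x,n)P_n'/P_n.
\label{bP}
\end{equation}
Let $S_n(x)=\sum|x-x_i|^{-1}$, summed over the zeros of $P_n$. Then $|P_n'/P_n|\le S_n$ and
$|P_n''/P_n|\le S_n^2$. The mean of $S_n$ over a fixed disc is $O(n)$. Choose a disc on which
$a=O(s)$ and $|b|\asymp|s|^m$ uniformly. Evaluating \eqref{bP} at a point of the disc where
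$S_n=O(n)$ gives $m\le2$.

For a finite $s_0$ we use Cassels' theorem \cite{cassels}: a finitely generated field of
characteristic zero embeds in some $\Q_p$ in such a way that finitely many given elements become
$p$-adic integers. Embed the field generated by $s_0$ and the coefficients of $a,b$, with
$s_0\in\Z_p$. By linear algebra $P_n$ may be taken over this field. The Gauss norm on $\Q_p(x)$
is multiplicative, and $|P'|\le|P|$ for polynomials. Hence \eqref{bP} gives
$|b(x,n)|\le\max(1,|a(x,n)|)$. The right side stays bounded when $n\to s_0$ $p$-adically through
large integers. So $b$ has no pole along $s=s_0$.
\end{proof}

An apparent singular point may approach $z=0$ as $s$ tends to some $v\in\C\cup\{\infty\}$. The
next lemma removes this difficulty. Put
\begin{equation*}
(\pi,h)\eqdef(s-v,\,1)\ \text{ for }v\in\C,\qquad
(\pi,h)\eqdef(1/s,\,1/s)\ \text{ for }v=\infty,\qquad \R\eqdef\C[[\pi,z]].
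\end{equation*}

\begin{lemma}\label{lattice}
There are integers $I,j\ge0$ and a series $\varphi_v\in1+z\C((\pi))[[z]]$ such that
$\pi^I\varphi\in\R\varphi_v+\R\,hD\varphi_v$, and such that either
\begin{equation}
hD\,\varphi_v=z\Psi\varphi_v\qquad\text{or}\qquad
h(\theta-\ep j-\ep D)\,hD\,\varphi_v=z\Psi\varphi_v,
\label{alt}
\end{equation}
where $\Psi$ is a polynomial in $hD$ with coefficients in $\R$.
\end{lemma}

\begin{proof}
Let $\delta=hz^rD$. Consider the module of \eqref{local} over the fraction field of $\R$, with
its generator $\mathbf e$. For each prime $\mathfrak p$ of height one we choose a
$\delta$-stable $\R_{\mathfrak p}$-lattice containing $\mathbf e$.

Write $\delta^2\mathbf e$ in the basis $\mathbf e,\delta\mathbf e$. If the two coefficients lie
in $\R_{\mathfrak p}$, take the span of this basis. By Lemma \ref{growth} and \eqref{local} this
covers $(\pi)$, $(z)$ and all but finitely many other primes. Each remaining prime is a branch
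$z=t(s)\not\equiv0$ of the singular locus which tends to zero at $v$. It is not constant, so it
is apparent. Take the elements of the module whose values on both local solutions are regular at
$z=t(s)$. They form a $\delta$-stable lattice, which contains $\mathbf e$ by our normalisation.

The intersection of these lattices is a finitely generated reflexive $\R$-module with the
prescribed localisations \cite[Ch.~VII, \S4]{bourbaki}. It is free, because $\R$ is a regular
local ring of dimension two. Evaluating a basis on $\varphi$ gives
$Y=(Y_1,Y_2)\in\C((\pi))[[z]]^2$ with
\begin{equation}
\delta Y=\A Y,\qquad \A\in M_2(\R),\qquad \operatorname{tr}\A|_{z=0}=h\theta,\qquad
\varphi\in\R Y_1+\R Y_2.
\label{system}
\end{equation}
In particular $Y(0)\neq0$. A change of basis over $\C[[\pi]]$ gives $Y_2(0)=0$. Since
$\delta Y=O(z)$, the first column of $\A|_{z=0}$ then vanishes, and $\A_{22}|_{z=0}=h\theta$. Let
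$Y_2/Y_1=\sum_{i\ge1}u_iz^i$.

If this series lies in $\R$, then $\delta Y_1/Y_1$ lies in $\R$ and is $O(z^{r+1})$. So
$\varphi_v=Y_1/Y_1(0)$ satisfies the first alternative, and we take $j=0$.

Otherwise let $u_j$ be the first coefficient outside $\C[[\pi]]$. Subtracting a multiple of $Y_1$
we may assume $Y_2=z^j\tilde Y_2$. The second row of \eqref{system} gives
\begin{equation}
\A_{21}=-h(\theta-\ep j)u_jz^j+O(z^{j+1}).
\label{unit}
\end{equation}
Hence $(Y_1,\tilde Y_2)$ satisfies a system \eqref{system} with $\theta-\ep j$ in place of
$\theta$. The non-zero element $h(\theta-\ep j)$ vanishes to order at most one at $v$, since
$\theta$ is affine in $s$. As $u_j$ has a pole and $\A_{21}\in\R$, the new lower left entry
$z^{-j}\A_{21}$ is a unit of $\R$. We can therefore eliminate $Y_1$:
\begin{equation*}
Y_1\in\R\tilde Y_2+\R\,\delta\tilde Y_2,\qquad
\delta^2\tilde Y_2=B_1\delta\tilde Y_2+B_0\tilde Y_2,\qquad
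B_0,B_1\in\R,\quad B_1|_{z=0}=h(\theta-\ep j).
\end{equation*}
Since $\tilde Y_2(0)\neq0$, we have $B_0=O(z^{r+1})$. Division by $z^r$ gives the second
alternative for $\varphi_v=\tilde Y_2/\tilde Y_2(0)$.
\end{proof}

\subsection{The formula}
\label{sec:formula}

Let $j$ be the integer given by Lemma \ref{lattice} at $v=\infty$, and define
\begin{equation}
\vartheta\eqdef\theta-\ep j,\qquad
\gamma_k\eqdef\prod_{i=1}^k\frac{\vartheta-\ep i}{s-i+1},\qquad
G\eqdef\sum_{k\ge0}\gamma_kc_kz^k.
\label{Gdef}
\end{equation}

\begin{proposition}\label{rodrigues}
There are $f\in1+z\C[[z]]$ and $0\neq\Delta\in\C[s]$ such that $g\eqdef f^{-s}G$ satisfies
$\Delta g\in\C[[z]][s]$.
\end{proposition}

\begin{proof}
{\em Step 1: finite values of $s$.} The coefficients of $z,\ldots,z^k$ in \eqref{local} are $k$
linear equations for $c_0,\ldots,c_k$. They are triangular, with diagonal entries
$i(\theta-\ep i)$. Let $N_k(s)$ be the determinant of the columns of $c_0,\ldots,c_{k-1}$.
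Cramer's rule gives
\begin{equation}
\gamma_kc_k=\pm\frac{N_k(s)}{k!\,s(s-1)\cdots(s-k+1)}\prod_{i=1}^j\frac{\theta-\ep(k+i)}{\theta-\ep i}.
\label{cramer}
\end{equation}
The poles of all the $N_k$ lie in one finite set. Let $n$ be large and $k>n$. The coefficients of
$z^nP_n(1/z)$ form a non-zero solution of the $k$ equations at $s=n$, with last entry zero. Hence
$N_k(n)=0$. It follows that the poles of all the $\gamma_kc_k$ also lie in one finite set.

Let $v$ be a point of this set. The recursion for $\varphi_v$ given by \eqref{alt} divides by $k$
or by $k(\theta-\ep j-\ep k)$, and this vanishes at $v$ for at most one $k$. So the coefficients
of $\varphi_v$, and then those of $\varphi$, have poles of bounded order at $v$. The $\gamma_k$
have at most simple poles. Therefore
\begin{equation}
\Delta G\in\C[s][[z]]\quad\text{for some}\quad 0\neq\Delta\in\C[s].
\label{finite}
\end{equation}

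{\em Step 2: $s=\infty$.} Now $h=1/s$. Let $\mathcal D$ be the set of operators
$\Phi=\sum_{i\ge0}z^i\Phi_i(hD,h)$ on $\C((h))[[z]]$, where the $\Phi_i$ are formal power series
in two variables. It is an algebra, because $hD\,z=z(hD+h)$. The map $E:z^k\mapsto\gamma_kz^k$
commutes with $D$, and
\begin{equation}
EzE^{-1}=h(\vartheta-\ep D)\,z\,(1-hD)^{-1}\in z\mathcal D.
\label{EzE}
\end{equation}
Thus $E\R E^{-1}\subset\mathcal D$. Put $G_\infty=E\varphi_\infty$ and apply $E$ to \eqref{alt}.
In the second alternative the factor $h(\vartheta-\ep D)$ appears on both sides, by \eqref{EzE}.
It is injective on series without constant term, so it cancels. In both cases we obtain
\begin{equation}
hD\,G_\infty=z\Phi G_\infty,\qquad \Phi\in\mathcal D,\qquad h^IG\in\mathcal DG_\infty.
\label{first}
\end{equation}

For $U\in z\R$ let $e_U=\exp\bigl(h^{-1}\int_0^zU\,dz/z\bigr)$. Conjugation by $e_U$ replaces
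$hD$ by $hD+U$, which raises the $(h,z)$-adic order in $\R$. So
$\Phi_U\eqdef\sum z^i\Phi_i(hD+U,h)$ acts on $\R$, and $\mathcal D$ preserves $e_U\R$. If two
choices of $U$ agree modulo $z^i$, the series $z\Phi_U1$ agree modulo $z^{i+1}$. Hence the
equation $U=z\Phi_U1$ has a solution in $z\R$. For this solution $e_U$ satisfies the first
equation of \eqref{first}, whose solution with constant term 1 is unique. So $G_\infty=e_U$.
Define $f$ by $Df/f=U|_{h=0}$ and $f(0)=1$. Then $e_U\R=f^s\R$, and
\begin{equation}
h^If^{-s}G\in\R.
\label{infinite}
\end{equation}

Finally, $f^{-s}\in\C[s][[z]]$. By \eqref{finite} the coefficients of $\Delta f^{-s}G$ are
polynomials in $s$, and by \eqref{infinite} their degrees are bounded.
\end{proof}

\subsection{The algebraic curve}
\label{sec:curve}

The hypothesis of the next lemma will be checked in \S\ref{sec:laplace} and \S\ref{sec:euler}.

\begin{lemma}\label{curve}
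Suppose that $G\in K(z)[D]\,G^0$, where $G^0$ solves an equation over $K(z)$ with a regular
singular point at $z=0$, at which one exponent is $0$ and the others lie in $s+\Z$. Then
$F\eqdef\C(z,Df/f)$ has finite degree $d$ over $\C(z)$, and
\begin{equation}
\frac{DG}{G}=\frac{D\rho}{\rho}+\omega+s\,\frac{Df}{f},\qquad \rho\in F(s),\quad\omega\in F.
\label{rankone}
\end{equation}
Moreover $K(z)[D]\,G=F(s)\,G$.
\end{lemma}

\begin{proof}
The series $G=gf^s$ satisfies an equation $\sum b_i(z,h)(hD)^iG=0$, where $h=1/s$ and the $b_i$
are polynomials, not all divisible by $h$. The lowest order in $h$ gives
$\sum b_i(z,0)(Df/f)^i=0$. So $Df/f$ is algebraic.

Consequently $\Delta g=\sum s^ig_i(z)$ satisfies a linear equation over $F[s]$. Substituting
sufficiently many complex values of $s$, we see that each of the finitely many $g_i$ satisfies a
linear equation over $F$. They generate a differential module $\mathcal N\subset\C((z))$ of
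finite dimension over $F$. The module $\mathcal N'$ generated by $g$ over $F(s)$ is contained in
$\mathcal N\otimes_FF(s)$. A simple module over $F$ stays simple over $F(s)$, because a submodule
can be specialised at a value of $s$. So every composition factor of $\mathcal N'$ is defined
over $F$.

Consider the place $F\subset\C((z))$. By hypothesis $\mathcal N'$ is regular singular there, and
modulo $\Z$ its exponents form a part of the list $0,s,\ldots,s$. By the previous paragraph they
are complex numbers. Hence $\mathcal N'$ has rank one and is defined over $F$. This is
\eqref{rankone}.

From \eqref{rankone} we get $D^iG/G=(sDf/f)^i+O(s^{i-1})$. So $G,DG,\ldots,D^{d-1}G$ are
independent over $K(z)$, and they span $F(s)G$.
\end{proof}

Let $X$ be the compact Riemann surface of $F$. It does not depend on $s$. The embedding
$F\subset\C((z))$ defines a point $o\in X$ at which $z$ has a simple zero.

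Statements about monodromy will refer to a {\em generic\/} complex value of $s$, one which is
transcendental over a countable field of definition of all the data. Let $\hat G$ be $G$ times a
power of $z$. Its monodromy on the punctured surface $X$ is a character $\chi$. Its $d$ branches
over the $z$-plane are independent, and they span the representation $\mathcal W$ induced from
$\chi$. Call a point of $X$ {\em twisted\/} if $\chi$ is non-trivial around it. If $e_P$ is the
ramification index of $z$ at $P$, the local monodromy $T_t$ around $t$ satisfies
\begin{equation}
\rk(T_t-1)|_{\mathcal W}=\sum_{P\text{ over }t}(e_P-1)+\#\{\text{twisted points over }t\}.
\label{drop}
\end{equation}
We shall bound the left side by Perron's theorem \cite{perron}: an equation of order $m$ with
holomorphic coefficients, whose leading coefficient has a zero of order $m_t$ at $t$, has at
least $m-m_t$ independent holomorphic solutions there. In particular $\rk(T_t-1)\le m_t$ on its
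solution space.

\section{Laguerre and Hermite families}
\label{sec:LH}

In this section $L$ has an irregular singular point. It is good by Lemma \ref{good}, and we apply
section \ref{sec:rod} to it. Thus $r\ge1$ and $\ep=0$. After rescaling $x$ we have $\theta=1$.

\subsection{Laplace transformation}
\label{sec:laplace}

Clear the denominators of $L$ and write it as $p_2\partial_x^2+p_1\partial_x+p_0$. We can take
$p_1$ monic of some degree $m\ge1$. Then $p_2$ is monic of degree $m+1-r$, and
$p_0=-sx^{m-1}+\cdots$. The bijection
\begin{equation}
x^{s-k}\longmapsto\frac{\Gamma(s-k+1)}{\Gamma(s+1)}\,z^{k-s-1},\qquad k\in\Z,
\label{laplace}
\end{equation}
turns $\partial_x$ into $z$ and $x$ into $-\partial_z$. It sends $\psi$ to
$\hat G\eqdef z^{-s-1}G$, which is therefore annihilated by
\begin{equation}
\hat L=p_2(-\partial_z)\,z^2+p_1(-\partial_z)\,z+p_0(-\partial_z).
\label{hatLirr}
\end{equation}
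This operator has order $m$. Its leading coefficient is $\pm z(1+z)$ for $r=1$ and $\pm z$ for
$r\ge2$, so its finite singular points are regular. The exponents at $z=0$ are those of
$\partial_z^{m-1}(\partial_zz+s)$, namely $-s-1,0,\ldots,m-2$. Thus Lemma \ref{curve} applies.

By Perron's theorem \eqref{drop} is at most one at $z=0$, and this is accounted for by the
twisted point $o$. Over the rest of $\C$ there is at most one twisted point or one simple
ramification point, but not both. It lies over $z=-1$ and occurs only for $r=1$. Since $X$ is
connected, $X=\PP$ and $d\le2$, with $d=2$ exactly when the ramification point is present.

It remains to bound $\hat G'/\hat G$ at $z=\infty$. Suppose that it grows like $z^\lambda$ with
$\lambda>0$. The three terms of $\hat L\hat G/\hat G$ then have orders $2+(m+1-r)\lambda$,
$1+m\lambda$ and $(m-1)\lambda$. The first two must cancel, so $(r-1)\lambda=1$. Hence
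$\hat G'/\hat G$ is $O(1)$ for $r=1$ and $O(z)$ for $r\ge2$.

\subsection{The families L and H}
\label{sec:LHlist}

We now know all the poles of $d\log\hat G$ on $X=\PP$, apart from simple poles with integer
residues. So $F(s)\hat G=F(s)\hat G_0$, where
\begin{alignat*}{2}
\text{L:}\quad&\hat G_0\,dz=z^{-s-1}(1+z)^\alpha e^{\mu_1z}dz&&(r=1,\ d=1),\\
\text{H:}\quad&\hat G_0\,dz=\eta^{-s-1}e^{\mu_1\eta+\mu_2\eta^2}d\eta,\quad z=\eta+\sigma\eta^2
&\qquad&(\text{otherwise}).
\end{alignat*}
Here $\sigma=1/4$ if $d=2$, and $\sigma=0$ if $r\ge2$. By \eqref{rankone}, $\alpha,\mu_1,\mu_2$
are affine in $s$.

Let $\psi_0$ be the inverse image of $\hat G_0$ under \eqref{laplace}. Its coefficients are
polynomials in $s$, and at $s=n$ it equals $n!\operatorname{Res}_{z=0}\hat G_0e^{xz}dz$. This is
$n!\,C_n$ of \eqref{LH}, with
\begin{equation}
\text{L:}\quad(\ell_1,\ell_2)=(1,\,x+\mu_1),\qquad\qquad
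\text{H:}\quad(\ell,q)=(x+\mu_1,\,\sigma x+\mu_2).
\end{equation}
So $\psi_0$ solves the model equation for infinitely many $s$, hence identically. In the
degenerate case $q=0$ we have $\psi_0=\ell^s$.

By the last statement of Lemma \ref{curve}, $p\,\hat G_0=\Lambda\hat G$ for some
$0\neq p\in K[z]$ and $\Lambda\in K[z,\partial_z]$. Transforming back, we see that the modules
generated by $\psi_0$ and by $\psi$ over $K(x)$ have a non-zero element in common. The first has
rank at most two, and the second is irreducible of rank two. So they coincide. Thus $q\neq0$, and
$L$ is Darboux equivalent to the model equation.

Darboux equivalence preserves (i), and this fixes the dependence on $s$. In case L the point
$x=-\mu_1$ is a true singular point: if its exponent $s-\alpha$ is an integer, the coefficient of
the logarithm is, up to a non-zero constant, a product of factors $s-i$. So $\mu_1$ is constant,
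and \eqref{modelW} gives $\alpha\in\Q s+\C$. In case H, \eqref{modelW} shows that
$\partial_x(\ell^2/q)$ does not depend on $s$. This makes $\mu_1$ and $\mu_2$ constant, unless
$\ell=4q$. If $\ell=4q$, the point $x=-\mu_1$ has exponents $s/2$ and $(s+1)/2$. It is a true
singular point, so again $\mu_1=4\mu_2$ is constant. This proves (ii).

\section{Jacobi and Gegenbauer families}
\label{sec:JG}

In this section $L$ is Fuchsian, so $r=0$ and $\ep=1$ at every good point. Put
\begin{equation*}
\nu\eqdef\theta-1-s.
\end{equation*}
We first study a good point with $\nu\notin\Z$. The choice of the point is settled at the end of
\S\ref{sec:JGlist}.

\subsection{Euler transformation}
\label{sec:euler}

Let $y=1/z$ and $\hat G(y)\eqdef y^{\vartheta-1}G(1/y)$. Define fractional derivatives by
\begin{equation*}
\partial^\kappa x^\lambda=\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1-\kappa)}\,x^{\lambda-\kappa}.
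\end{equation*}
Let $\hat G^0$ be the series $\hat G$ formed with $j=0$. Up to constant factors,
$\hat G^0=\partial^{-\nu}\psi$ and $\hat G=\partial^j\hat G^0$.

Write $L$ as $p_2\partial^2+p_1\partial+p_0$ with polynomial coefficients, where $\deg p_2=m\ge2$,
$\deg p_1\le m-1$ and $\deg p_0\le m-2$. Apply $\partial^\kappa$, with $\kappa=m-3-\nu$, to
$L\psi=0$. The Leibniz rule shows that $\hat G^0$ is annihilated by
\begin{equation}
\hat L=\sum_{i\ge0}\binom{\kappa}{i}\Bigl(p_2^{(i)}\partial^{m-1-i}+p_1^{(i)}\partial^{m-2-i}
+p_0^{(i)}\partial^{m-3-i}\Bigr).
\label{hatLreg}
\end{equation}
The only negative power which can occur is $\partial^{-1}$. Its coefficient is a multiple of the
indicial polynomial of $L$ at infinity, evaluated on $x^{\kappa-m+2}=x^{s-\theta}$. It therefore
vanishes. If $\theta$ is an integer, the constant factors above may vanish or be infinite. The
equation $\hat L\hat G^0=0$ still holds by continuity, because \eqref{cramer} with $j=0$ is
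polynomial in the coefficients of $p_1$ and $p_0$.

Thus $\hat L$ is a differential operator of order $m-1$ with leading coefficient $p_2$. Formula
\eqref{hatLreg} shows that it inherits the Fuchs conditions from $L$. Since
$\hat L=\partial^\kappa L\partial^\nu$, the leading term of $\hat Ly^\lambda$ at infinity is
proportional to
\begin{equation}
(\lambda-\theta+1)\prod_{i=1}^{m-2}(\lambda-\nu+i)\;y^{\lambda+1}.
\label{expinf}
\end{equation}
As $\theta-1-\nu=s$, Lemma \ref{curve} applies. The form $d\log\hat G$ has only simple poles on
$X$, because $\hat L$ is Fuchsian.

Let $\mathcal V$ be the solution space of $\hat L$. Then $\dim\mathcal V=m-1$, and $\mathcal W$ is
a subquotient of $\mathcal V$. By \eqref{expinf} the monodromy along a large circle has the
simple eigenvalue $e^{2\pi i\theta}$, which occurs in $\mathcal W$. All its other eigenvalues
equal $e^{2\pi i\nu}\neq1$. Hence the composition factors of $\mathcal V$ outside $\mathcal W$
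have no invariant vector. On each of them $\sum_{t\in\C}\rk(T_t-1)$ is at least the dimension. On
$\mathcal V$ this sum is at most $\deg p_2=m$, by Perron's theorem. Therefore
\begin{equation}
\sum_{t\in\C}\rk(T_t-1)|_{\mathcal W}\le m-(m-1-d)=d+1.
\label{count}
\end{equation}

A pole of $y$ of order $e$ contributes $e$ distinct eigenvalues at infinity. So all the poles of
$y$ on $X$ are simple. Up to integer powers, $\hat G$ behaves like $y^\theta$ at $o$ and like
$y^\nu$ at the other $d-1$ poles. Let $g_X$ be the genus of $X$, and let $\tau$ be the number of
twisted points over $y\in\C$. By \eqref{drop} and the Riemann--Hurwitz formula, the left side of
\eqref{count} equals $2d-2+2g_X+\tau$. We arrive at
\begin{equation}
d+2g_X+\tau\le3.
\label{three}
\end{equation}

\subsection{The families J and G}
\label{sec:JGlist}

By \eqref{three}, $X=\PP$ and $d\le3$. If $d=3$ then $\tau=0$, and the residue theorem gives
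$\theta+2\nu\in\Z$, that is,
\begin{equation}
3\theta-2s\in\Z.
\label{cubic}
\end{equation}

Suppose $d\le2$. For $d=1$, choose $t_1\neq t_2$ so as to include the finite twisted points. For
$d=2$, choose a coordinate $\eta$ on $X$ with $\eta(o)=0$, such that $\eta=\infty$ lies over a
finite point $t$ and no other point over $\C$ is twisted. Then $F(s)\hat G=F(s)\hat G_0$, where
\begin{alignat*}{2}
\text{J:}\quad&\hat G_0=(y-t_1)^{\vartheta-1-\alpha}(y-t_2)^\alpha&&(d=1),\\
\text{G:}\quad&\hat G_0\,dy=-\eta^{-\vartheta-1}(1+\mu_2\eta)^{s-\vartheta}d\eta,\quad
y=t+\frac{1+\mu_1\eta}{\eta(1+\mu_2\eta)}&\qquad&(d=2).
\end{alignat*}
Here $t,t_1,t_2,\mu_1$ and $\mu_2\neq0$ are constants, and $\alpha$ is affine in $s$.

Let $\psi_0$ be the inverse image of $\hat G_0$ under the bijection
\begin{equation}
x^{s-k}\longmapsto\gamma_ky^{\vartheta-1-k},\qquad k\ge0.
\label{euler}
\end{equation}
For the moment regard $s,\vartheta,\alpha$ as independent. At $s=n$ the binomial theorem gives
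\begin{equation}
\binom{\vartheta-1}{n}\psi_0(x)=[y^{-1}]\,\hat G_0(y)\,(y-x)^{n-\vartheta}.
\end{equation}
Compute this residue in the variable $\eta$, with $\eta=1/(y-t_1)$ in case J. The result is
\begin{align}
\text{J:}\quad&[\eta^n]\,\bigl(1+(t_1-t_2)\eta\bigr)^\alpha\bigl(1+(t_1-x)\eta\bigr)^{n-\vartheta},\\
\text{G:}\quad&[\eta^n]\,\bigl(1+(\mu_1+t-x)\eta+\mu_2(t-x)\eta^2\bigr)^{n-\vartheta}.
\end{align}
These are of the form \eqref{JG}. The coefficients of $\psi_0$ are rational in the parameters,
with denominators $(\vartheta-1)\cdots(\vartheta-k)$. So $\psi_0$ solves the model equation
identically, and also after the given $\vartheta(s)$ and $\alpha(s)$ are substituted.

As in \S\ref{sec:LHlist}, $p\,\hat G_0=\Lambda\hat G$ with $0\neq p\in K[y]$ and
$\Lambda\in K[y,\partial_y]$. Multiply on the left by a high power of $\partial_y$. Both operators
become polynomials in $\partial_y$ and $y\partial_y$. The map \eqref{euler} turns $\partial_x$
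into $\partial_y$, and $x\partial_x$ into $y\partial_y+s+1-\vartheta$. So the relation can be
transformed back. It gives a common non-zero element of the modules generated by $\psi_0$ and
$\psi$, unless $\hat G_0\in K(y)$.

This exception does not occur. For $d=2$ it is excluded by $\nu\notin\Z$. For $d=1$ it would make
$\hat G$ rational and $\vartheta$ a non-positive integer. By partial fractions $\psi$ would then
be a finite combination of powers $(x-t)^{s+k}$, $k\in\Z$, and $L$ would be reducible. Hence $L$
is Darboux equivalent to the model equation. We have $\vartheta\in\Q s+\C$, and \eqref{modelW}
gives $\alpha\in\Q s+\C$.

It remains to treat the case in which no good point has both $\nu\notin\Z$ and $d\le2$. For a
true singular point with exponents $e_1,e_2$, call $\lim_{s\to\infty}(e_1+e_2)/s$ its slope. With
our convention at infinity, the Fuchs relation says that the slopes add up to 2. A point which is
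not good has slope 1, by Lemma \ref{good}. So does a good point with $\nu\in\Z$. A good point with
$d=3$ has slope $2/3$, by \eqref{cubic}.

An irreducible Fuchsian equation has at least three true singular points. So in this case there
are exactly three, all of them good, and each has an integer exponent. The exponents of J are
$(0,s-\alpha)$, $(0,s-\beta)$ and $(0,\alpha+\beta+1)$. Place its singular points at those of $L$,
and choose $\alpha,\beta\in\Q s+\C$ to match two pairs modulo $\Z$. The third pair then matches by
the Fuchs relation. By Riemann's theorem, the local eigenvalues determine an irreducible rank two
monodromy with three singular points. So $L$ is Darboux equivalent to J. This completes the proof
of (i)$\Rightarrow$(ii).

\subsection{Analytic dependence on the degree}

We now prove Theorem \ref{analytic}, so $K$ is the field of meromorphic germs at $s=\infty$. The
true singular points lie in $\PP(K)$, since conjugate points have the same limit. The sum of the
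exponents at each of them is $O(s)$. Indeed, the integral of $a$ over a small fixed circle is
$O(s)$, and the apparent points contribute integers. Lemma \ref{good} and the normalisation after
it remain valid, with a M\"obius transformation which is holomorphic and invertible at
$s=\infty$. Fix a good point with $\nu\notin\Z$.

{\em Formal expansion.} The estimate $b=O(s^2)$ is proved as before. Lemma \ref{lattice} holds at
$v=\infty$, since no other true singular point tends to $z=0$. Its proof needs one addition. The
factor $h(\theta-j)$ in \eqref{unit} may now vanish to a higher order, namely when $\theta\to j$.
In that case we repeat the argument for the system satisfied by $(Y_1,\tilde Y_2)$. The next
factor $h(\theta-j-j')$, $j'\ge1$, has a simple zero. Step 2 of Proposition \ref{rodrigues} then
gives \eqref{infinite}. As in Lemma \ref{curve}, $Df/f$ is algebraic and defines a covering $X$
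of degree $d$. In particular $f$ converges.

{\em Convergence.} By \eqref{cramer} and $N_k(n)=0$, all the Taylor coefficients of $g=f^{-s}G$
are holomorphic in one region $s_1\le|s|<\infty$. By \eqref{infinite} they are $O(s^I)$. Choose
$s_1$ large and such that the circle $|s|=s_1$ avoids $s\in\Z$ and $\theta(s)\in\Z_{>0}$. On this
circle $\varphi$ converges uniformly in a fixed disc, and $\gamma_k$ grows at most polynomially.
The maximum principle, applied to each coefficient, shows that $s^{-I}g$ is holomorphic near
$(z,s)=(0,\infty)$.

{\em Continuation.} Remove from the sphere small disjoint discs around the limits of the singular
points of $\hat L$, the branch points of $X$, and the images of the poles of $df/f$. Call the
complement $\Omega$. For large $s$ the function $g$ continues along every path in $\Omega$. Its
Laurent coefficients in $s$ of index greater than $I$ are analytic in $z$ and vanish at the
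starting point. So they vanish along the path. Thus every branch of $g$ is meromorphic at
$s=\infty$.

The loops in $X$ over $\Omega$ therefore act on the $K$-span of the corresponding branches of $g$
by matrices over $K$. This span has a finite dimension $k$, because it consists of solutions of a
linear differential equation. For $s$ outside a countable set we have, up to a constant,
\begin{equation}
\hat G^0(y)=\int_y^\infty(x-y)^{\nu-1}\psi(x)\,dx,
\end{equation}
regularised at both ends by analytic continuation in the exponents. Deforming the path shows that
every branch of $\hat G$ is holomorphic at the apparent points of $L$. Hence the boundary of the
disc around $z=0$ acts on the branches as the local monodromy at $z=0$. By \eqref{expinf} its
trace on our span is $1+(k-1)e^{2\pi is}$. This lies in $K$ only for $k=1$.

{\em Conclusion.} Each disc contains at most one singular point of $\hat G$, so the loops in
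$\Omega$ generate its whole monodromy. Thus all the branches of $\hat G$ lie on $d$ lines. These
lines are independent for large $s$, because the leading term of their Wronskian is a Vandermonde
determinant in the branches of $Df/f$.

Fix a large complex $s$ at which evaluation is injective on the field generated over $\Q$ by $s$
and the coefficients of $L$. This excludes only countably many values, and $L(s)$ is irreducible.
The function $\hat G'/\hat G$ is meromorphic on a connected $d$-sheeted covering of the sphere.
The count \eqref{three} and the identification in \S\ref{sec:JGlist} apply to this covering, with
$\C$ in place of $K$.

If $d=3$, then \eqref{cubic} holds at this $s$, hence identically. If $d\le2$, then $L(s)$ is
Darboux equivalent to J or G. Such an equivalence is a solution of finitely many polynomial
equations and inequations over the field just mentioned. By the Nullstellensatz it exists over
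$\bar K$. The argument with the slopes at the end of \S\ref{sec:JGlist} is unchanged, with
$\alpha,\beta\in K$. This proves Theorem \ref{analytic}.

\section{Bispectral property and exceptional polynomials}
\label{sec:bisp}

We return to $K=\C(s)$.

\subsection{Recurrence relations}

Assume (ii), and let $N$ be a common denominator of the slopes of $\alpha$ and $\beta$. Then
$s\to s+N$ shifts all the parameters by integers, and \S\ref{sec:models} gives (iii).

Assume (iii). The true singular points form finitely many curves in the $(x,s)$-plane, which are
permuted by $s\to s+N$. So they are lines $x=\text{const}$. Moreover $a(x,s+N)-a(x,s)$ is the
logarithmic derivative of a rational function. Expand $a$ in partial fractions. The apparent
points give simple poles with integer residues, and they produce the factor $Q$ in \eqref{wron}.
The residues at the true points change by integers under the shift, so they lie in $\Q s+\C$. All
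the other coefficients are periodic rational functions, hence constant. This is (i), and Theorem
\ref{main} is proved.

\begin{corollary}\label{recurrence}
Let $L$ be irreducible with the property {\rm(P)}. If the $P_n$ satisfy a non-trivial recurrence
$\sum_ir_i(x,n)P_{n+i}=0$ with $r_i\in\C[x,n]$, then {\rm(i)--(iii)} hold. Conversely, assume
{\rm(i)}, and suppose that for large $n$ the rational solutions of $L(n)$ are the multiples of
$P_n$. Then the suitably normalised $P_n$ satisfy a non-trivial recurrence
\begin{equation}
r_0(x,n)P_n+r_1(x,n)P_{n+N}+r_2(x,n)P_{n+2N}=0,\qquad r_i\in\C[x,n].
\end{equation}
\end{corollary}

\begin{proof}
If (iii) fails, the modules of the $L(s+i)$ are simple and pairwise non-isomorphic. Let
$\mathbf e_i$ be their generators, and choose $k$ with $r_k\neq0$. In the direct sum,
$\mathbf e_k=\Lambda\sum r_i\mathbf e_i$ for some $\Lambda\in K(x)[\partial_x]$. At a large $s=n$
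this gives $P_{n+k}=0$, which is absurd.

For the converse, the operator of (iii) maps $P_n$ to a non-zero rational solution of $L(n+N)$
when $n$ is large. Normalise $P_{n+N}$ to be this solution. Then $P_n,P_{n+N},P_{n+2N}$ are
combinations of $P_n$ and $P_n'$ with coefficients in $\C(x,n)$, so they are dependent.
\end{proof}

\subsection{Weights independent of the degree}

The equations of orthogonal polynomials for a fixed weight usually have $\kappa_i=0$ in
\eqref{wron}. In this case only Bochner's families survive.

\begin{corollary}\label{fixed}
Let $L$ be irreducible, and let it satisfy {\rm(P)} and {\rm(i)} with all $\kappa_i=0$. Then, after
an affine change of $x$ and for all large $n$,
\begin{equation}
P_n(x)\propto A(x,n)\,C_n(x)+B(x,n)\,C_n'(x),\qquad A,B\in\C(x,n),
\end{equation}
where $C_n$ are the Hermite, Laguerre, Bessel or Jacobi polynomials with parameters independent
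of $n$.
\end{corollary}

\begin{proof}
In \eqref{modelW} the exponent at every finite point must be constant. For H this makes $q$
constant. For L, one of $\ell_1,\ell_2$ is constant and the exponent of the other is constant,
which gives the Laguerre and Bessel polynomials. For J, one of the three linear factors is
constant and the other two exponents are constant.

For G, a finite common zero of $q$ and $\ell^2-4q$ would be simple for both, and would have the
exponent $s-1/2$. So there is none. Since $s-\alpha$ and $\alpha$ are not both constant, one of
$q$, $\ell^2-4q$ is constant. The other has two simple zeros with constant exponents, and the
equation is a Jacobi equation.

Each of these classical equations has only one rational solution, up to a factor, for large $n$.
In the first three cases the Wronskian is not rational. In the Jacobi case a second rational
solution could be chosen to be $O(x^{-n+\text{const}})$ at infinity, while its poles have bounded
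total order. This is impossible.
\end{proof}

Now let $TP_n=\lambda_nP_n$, where $T$ is a fixed second order operator with rational coefficients
and $\deg P_n=n$ for large $n$. The leading terms at infinity show that $\lambda_n=\lambda(n)$ is a
polynomial of degree one or two. If $T-\lambda(s)$ is irreducible, Corollary \ref{fixed} applies.
Let $T_0$ be the classical operator.

If $\deg\lambda=1$, infinity is irregular and $T_0$ also has linear eigenvalues. If
$\deg\lambda=2$, infinity is regular and $\lambda$ is an affine function of $\theta^2$. An integer
shift of a classical parameter then gives both equations the same $\theta$. In either case $T_0$
can be normalised to have the eigenvalues $\lambda(n)$.

Both equations are now defined over $\C(\lambda)$, and so is the equivalence. Its poles in $x$ are
fixed, so it can be written as $\sum_i(A_i(x)+B_i(x)\partial_x)\lambda^i$. Therefore
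\begin{equation}
T\mathcal B=\mathcal BT_0,\qquad \mathcal B\eqdef\sum_i(A_i+B_i\partial_x)T_0^i\neq0.
\end{equation}
This is the Darboux connection established in \cite{ggm}.

\section{Comments and discussion}

All four families occur. Each model equation has a non-zero polynomial solution of degree at most
$n$. If $C_n$ happens to vanish, one is obtained as a normalised limit in $\alpha,\beta$. For
generic data, G has four true singular points and H has two irregular ones. So these families are
not Darboux equivalent to L or J. A substitution of the same kind appears in Zhedanov's
construction of polynomials orthogonal on arcs of the unit circle \cite{zhedanov}. It is a
consequence of either theorem that there are never more than four true singular points.

Some regularity in $n$ is indispensable. The Heine--Stieltjes polynomials solve Fuchsian equations
with any number of fixed singular points, with one equation for each degree. Theorem
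\ref{analytic} shows that, when the equation is irreducible with five or more true singular
points, their Van Vleck polynomials cannot be the values of one function meromorphic at
$n=\infty$. It is also essential that all large degrees occur. The Jacobi polynomials of a generic
cubic argument have the degrees $n\in3\Z$, and their equation satisfies (i) with seven true
singular points. Finally, the reducible equation $x\psi''=(n-1)\psi'$ has the solutions $x^n+c_n$
for an arbitrary sequence $c_n$. So no recurrence is forced in the reducible case.

The polynomial factors of the Rosen--Morse and Eckart eigenfunctions have Jacobi parameters which
are rational but not affine in $n$. They are covered by Theorem \ref{analytic}, although (i) fails
for them. We have not proved an analogue of Theorem \ref{analytic} for irregular equations. Nor
have we treated true singular points which collide as $n\to\infty$, or exponents which grow faster
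than $n$. It is natural to ask whether the same four families exhaust those cases when the
coefficients are rational in $n$.

\end{document}
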